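\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bs}{\backslash}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Iwasawa's formula for non-commutative coverings]
{Iwasawa's formula for non-commutative coverings of graphs}
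\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Iwasawa class number formula for towers of finite graphs whose Galois group is an arbitrary uniform pro-$p$ group, provided that $p$ exceeds an explicit bound depending only on the base graph.
The formula has no error term.
For unramified towers it holds in every layer and is determined by the first one, and ramification is allowed if the inertia groups are normal.
We also obtain Kida's formula for such towers, a criterion that applies to every odd prime, and an analogue for CM-fields.
The main tool is a formula for the $p$-adic valuations of determinants in irreducible representations of powerful $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Classical Iwasawa theory}

Throughout this paper, $p$ is an odd prime and $\ord_p$ is the valuation with $\ord_p(p) = 1$.
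Let $K_n$ be the $n$-th layer of a $\Z_p$-extension of number fields.
Iwasawa \cite{Iwa59} proved that $\ord_p(\#\Cl(K_n))$ has the form $\lambda n + \mu p^n + \nu$ for $n \gg 0$.
For $\Z_p^d$-extensions, Cuoco--Monsky \cite{CM81} found the two leading terms.
They also recorded Greenberg's question of whether this valuation is eventually a polynomial in $p^n$ and $n$.

Much less is known when the Galois group is a non-commutative $p$-adic Lie group.
Perbet \cite{Per11} estimated the order of the quotient $\Cl(K_n)/p^n$.
For the whole $p$-part, there are estimates with error terms by Lei \cite{Lei17} and Liang--Lim \cite{LL19}, which concern certain $\Z_p^r \rtimes \Z_p$-extensions.

\subsection{Iwasawa theory for graphs}

In the analogous theory for a finite connected graph $X$, the class number is replaced by the number $\kappa(X)$ of spanning trees.
Its commutative part is by now well understood.
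Iwasawa's formula for $\Z_p$-coverings is due to Gonet \cite{Gon22} and McGown--Valli\`eres \cite{MV24}, and to Gambheera--Valli\`eres \cite{GV} in the ramified case.
For $\Z_p^d$-coverings, Greenberg's question has a positive answer.
This was shown by DuBose--Valli\`eres \cite{DV23} and Kleine--M\"uller \cite{KM24} without ramification, and by Kataoka \cite{Kat26} in general, following work of Kundu--M\"uller \cite{KuM}.
Kida's formula, which compares two towers that differ by a finite $p$-covering, was proved by Ray--Valli\`eres \cite{RV} and extended to ramified coverings by Kataoka \cite{Kat24, Kat26}.

For non-commutative uniform groups, Kleine--M\"uller \cite{KM23} proved a main conjecture.
However, as far as we know, no formula for $\ord_p(\kappa(X_n))$ has been published for general uniform groups, or for the congruence subgroups of $\SL_2(\Z_p)$.
The difficulty is that, in place of the values of one power series at roots of unity, one has to evaluate determinants in representations of unbounded dimension.

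\subsection{Main theorems}

For a pro-$p$ group $\Gamma$, let $\Gamma_n$ be the closed subgroup generated by the $p^n$-th powers.
Recall that $\Gamma$ is \emph{powerful} if $[\Gamma, \Gamma] \subset \Gamma_1$, and \emph{uniform} if it is moreover finitely generated and torsion-free.
In the latter case $[\Gamma : \Gamma_n] = p^{dn}$, where $d$ is the dimension of $\Gamma$.
A typical example is the kernel of $\SL_k(\Z_p) \to \SL_k(\F_p)$.

Let $X$ be a finite connected graph with at least one edge.
A $\Gamma$-covering $X_\infty/X$ is a tower
\[
X = X_0 \leftarrow X_1 \leftarrow X_2 \leftarrow \cdots
\]
of compatible, possibly ramified, $\Gamma/\Gamma_n$-coverings $X_n/X$.
We always assume that all layers are connected.
Put
\[
C(X) = \prod_{v \in V_X} (2 \deg v),
\qquad
S_n = \sum_{k=0}^{n-1} p^{(d-1)k},
\]
where $V_X$ is the set of vertices.
Our first result is Iwasawa's formula.

\begin{thm}\label{thm:A}
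Suppose $p > 2C(X)$.
Let $\Gamma$ be any uniform pro-$p$ group of dimension $d \geq 1$, and let $X_\infty/X$ be any $\Gamma$-covering.
\begin{itemize}
\item[(1)]
If $X_\infty/X$ is unramified, then for every $n \geq 0$ we have
\[
\ord_p(\kappa(X_n)) = c\, S_n - dn + \ord_p(\kappa(X)),
\]
where $c = c(X_\infty/X) = \ord_p(\kappa(X_1)) - \ord_p(\kappa(X)) + d$.
\item[(2)]
If the inertia groups are normal in $\Gamma$, then $\ord_p(\kappa(X_n)) = f(p^n, n)$ for $n \gg 0$.
Here $f$ is a polynomial with rational coefficients, of total degree at most $d$ and of degree at most one in the second variable.
\end{itemize}
\end{thm}

The bound on $p$ depends neither on the group nor on the covering.
In the unramified case we in fact compute $\ord_p(\kappa(Y))$ for every finite subcovering $Y$, Galois or not (Theorem \ref{thm:finite}).
The second result is Kida's formula.

\begin{thm}\label{thm:B}
Let $X_\infty/X$ be as in Theorem \ref{thm:A}(1), and let $G$ be a finite $p$-group.
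Let $\wtil{X}_n/X$ be a compatible system of connected $(\Gamma/\Gamma_n \times G)$-coverings with $G \bs \wtil{X}_n = X_n$.
Suppose that the inertia groups $I_v \subset G$ are normal, and let $I$ be the subgroup they generate.
Then there is a constant $\wtil{\nu}$ such that
\[
\ord_p(\kappa(\wtil{X}_n)) = \wtil{\mu}\, p^{dn} + \wtil{c}\, S_n - dn + \wtil{\nu},
\quad n \gg 0,
\]
where
\[
\wtil{\mu} = \sum_{v \in V_X} [G : I_v] \ord_p(\# I_v),
\qquad
\wtil{c} = [G : I]\, c(X_\infty/X).
\]
\end{thm}

For $d = 1$ we have $c = \lambda + 1$.
Thus, for $d = 1$ and $I = 1$, this is the formula of \cite{RV}.
If $I \neq 1$, then condition $(\star)$ of \cite[Theorem 1.1]{Kat24} fails, and that theorem only says that $\wtil{\mu} > 0$.

For an arbitrary odd prime, the bound on $p$ can be replaced by a condition on a single finite abelian layer.
For a connected unramified covering $Y/X$ of degree $[Y:X]$, put
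\[
\delta(Y) = \ord_p \bigl( [Y : X]\, \kappa(Y)/\kappa(X) \bigr).
\]
We write $\varphi$ for Euler's function.

\begin{thm}\label{thm:C}
Let $X_\infty/X$ be an unramified $\Gamma$-covering with $\Gamma$ uniform of dimension $d$.
Let $m \geq 1$ be such that $\Gamma/\Gamma_m$ is abelian; the choice $m = 1$ is always possible.
Suppose that $\delta(Y) - \delta(Y') \leq \varphi(p^m)/2$ for every cyclic subcovering $Y/X$ of degree $p^m$, where $Y'/X$ is its subcovering of degree $p^{m-1}$.
Then
\[
\delta(X_n) - \delta(X_{n-1}) = p^{(d-1)(n-m)} \bigl( \delta(X_m) - \delta(X_{m-1}) \bigr),
\quad n \geq m.
\]
\end{thm}

The method also applies to number fields.
For a CM-field $F$, let $F^+$ be its maximal real subfield and $e(F)$ the $p$-adic valuation of its relative class number.

\begin{thm}\label{thm:D}
Let $K$ be a CM-field containing no primitive $p$-th root of unity.
Let $L/K^+$ be a totally real Galois extension whose Galois group $\Gamma$ is uniform of dimension $d$, and put $K_n = K L^{\Gamma_n}$.
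Suppose that no prime ramified in $L/K^+$ splits in $K/K^+$, and that $e(F) - e(K) \leq (p-1)/2$ for every subextension $F/K$ of $K_1/K$ of degree $p$.
Then
\[
e(K_n) = \bigl( e(K_1) - e(K) \bigr) S_n + e(K),
\quad n \geq 0.
\]
\end{thm}

\begin{rem}
We make no assertion about non-normal inertia groups, or about small primes when the condition of Theorem \ref{thm:C} fails.
\end{rem}

All these results rest on Theorem \ref{thm:det}.
To an irreducible representation $\rho$ of a powerful $p$-group, whose image has exponent $p^N$, we attach the character $\gamma \mapsto \rho(\gamma)^{p^{N-1}}$ of order $p$.
We show that, for a suitable norm, all the operators $\rho(\gamma)$ are simultaneously close to scalars prescribed by this character.
Determinants in $\rho$ can then be read off from the first layer.

For $\Z_p$-extensions, the principle that a small first layer controls the tower is classical; compare \cite{Fuk94}.
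Comparisons between non-abelian and abelian determinants go back to Wall's congruence \cite{Wal74}.
That is a congruence modulo $p$, whereas the valuations computed here can be arbitrarily large.

\subsection{Organization of this paper}

In \S \ref{sec:pre}, we express the numbers of spanning trees by determinants and estimate them in the first layer.
The algebraic core is \S \ref{sec:det}, which does not involve graphs.
The main theorems are deduced in \S \ref{sec:main}, and \S \ref{sec:eg} contains examples.

\section{Preliminaries}\label{sec:pre}

We recall the description of Galois coverings in \S \ref{ss:cov}, prove a product formula in \S \ref{ss:prod}, and explain the role of the bound on $p$ in \S \ref{ss:large}.
All representations are finite-dimensional over $\C_p$.
Sums and products indexed by $\rho$ run over isomorphism classes of irreducible representations.

\subsection{Graphs and Galois coverings}\label{ss:cov}

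We use the conventions of \cite[\S 2]{Kat24}.
A graph $X$ has a set $\bE_X$ of oriented edges.
An edge $e$ has a source $s(e)$, a target $t(e)$, and an opposite $\ol{e} \neq e$.
Loops and multiple edges are allowed, and $\deg v$ is the number of edges with source $v$.

Let $\Gamma$ be a finite group.
Take a map $\alpha: \bE_X \to \Gamma$ with $\alpha(\ol{e}) = \alpha(e)^{-1}$, called a voltage assignment, and subgroups $I_v \subset \Gamma$ for $v \in V_X$, called the inertia groups.
The derived graph $Y$ has vertices $(\gamma I_v, v)$ and edges $(\gamma, e)$, where $\gamma \in \Gamma$.
The edge $(\gamma, e)$ runs from $(\gamma I_{s(e)}, s(e))$ to $(\gamma \alpha(e) I_{t(e)}, t(e))$, and its opposite is $(\gamma \alpha(e), \ol{e})$.
With the left action of $\Gamma$, this is a $\Gamma$-covering of $X$.
It is unramified if all $I_v$ are trivial.
Every $\Gamma$-covering arises in this way, and the same holds for profinite $\Gamma$ \cite[Propositions 2.11 and 2.12]{Kat24}.

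\begin{defn}
Let $\cL$ be the matrix over $\Z[\Gamma]$, indexed by $V_X \times V_X$, obtained by subtracting the matrix
\[
\Bigl( \sum_{s(e) = v,\ t(e) = w} \alpha(e) \Bigr)_{v, w}
\]
from the diagonal matrix $(\deg v)_v$.
For $U \subset V_X$, let $\cL_U$ be its principal submatrix indexed by $U$.
\end{defn}

For a matrix $A$ over a group ring, $\rho(A)$ is the block matrix obtained by applying $\rho$ to each entry.
The determinant of the empty matrix is $1$.

\subsection{A product formula}\label{ss:prod}

The following is a form of the standard factorization of Ihara $L$-functions; compare \cite{KM23, Kat26}.
We give the proof since we need it with ramification.

\begin{prop}\label{prop:prod}
Let $Y/X$ be a connected $\Gamma$-covering with $\Gamma$ finite.
\begin{itemize}
\item[(1)]
If $Y/X$ is unramified, then $\det \rho(\cL) \neq 0$ for every irreducible $\rho \neq 1$.
For every subgroup $H \subset \Gamma$, we have
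\[
\delta(H \bs Y) = \sum_{\rho \neq 1} \dim(\rho^H) \ord_p(\det \rho(\cL)).
\]
\item[(2)]
Suppose that all $I_v$ are normal, and put $U(\rho) = \{ v \mid I_v \subset \ker \rho \}$.
Then
\[
\#\Gamma \cdot \kappa(Y) = \kappa(X) \prod_{v} (\# I_v)^{[\Gamma : I_v]} \prod_{\rho \neq 1} \bigl( \det \rho(\cL_{U(\rho)}) \bigr)^{\dim \rho}.
\]
\end{itemize}
\end{prop}

\begin{proof}
By Kirchhoff's theorem, $0$ is a simple eigenvalue of the Laplacian of a connected graph $Z$, and the product of the other eigenvalues is $\# V_Z \cdot \kappa(Z)$.
Moreover, each principal minor of size $\# V_Z - 1$ equals $\kappa(Z)$.

(1)
Let $R$ be the representation of $\Gamma$ by right translation on the functions on $H \bs \Gamma$.
The Laplacian of $H \bs Y$ is $R(\cL)$, and $\rho$ occurs in $R$ with multiplicity $\dim(\rho^H)$.
The trivial representation contributes the Laplacian of $X$, which accounts for the eigenvalue $0$.
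Hence
\[
[\Gamma : H]\, \kappa(H \bs Y) = \kappa(X) \prod_{\rho \neq 1} (\det \rho(\cL))^{\dim(\rho^H)}.
\]
This gives the formula, and the case $H = 1$ gives the non-vanishing.

(2)
Let $R$ be the right regular representation.
The functions on $V_Y$ form the space $\bigoplus_v R^{I_v}$.
The $v$-component of the Laplacian is the $v$-th row of $R(\cL)$ followed by $\sum_{\gamma \in I_v} R(\gamma)$.
Put $m_v = \# I_v$.
Since $I_v$ is normal, $\rho^{I_v}$ equals $\rho$ for $v \in U(\rho)$ and vanishes otherwise.
So each of the $\dim \rho$ copies of $\rho$ in $R$ contributes the matrix $\rho(\cL_{U(\rho)})$ with its $v$-th block row multiplied by $m_v$.

For $\rho = 1$, the product of the non-zero eigenvalues of this matrix is the sum of its principal minors of size $\# V_X - 1$.
This sum is $\kappa(X) (\prod_v m_v)(\sum_v m_v^{-1})$.
We conclude by using $\# V_Y = \#\Gamma \cdot \sum_v m_v^{-1}$ and $\sum_{\rho:\, v \in U(\rho)} (\dim \rho)^2 = [\Gamma : I_v]$.
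\end{proof}

\subsection{Consequences of the bound on $p$}\label{ss:large}

\begin{lem}\label{lem:first}
Suppose $p > 2C(X)$.
Let $Y/X$ be a connected unramified $\Gamma$-covering and $\chi$ a character of $\Gamma$ of order $p$.
Then $\ord_p(\det \chi(\cL)) \leq 1/2$.
\end{lem}

\begin{proof}
After dividing by $\ker \chi$, we may assume that $\Gamma = \langle \gamma \rangle$ has order $p$.
Write $\det \cL = \sum_{j=0}^{p-1} c_j \gamma^j$.
The absolute values of all the coefficients in the $v$-th row of $\cL$ add up to at most $2 \deg v$, so $\sum_j |c_j| \leq C(X)$.
Let $r$ be the number of non-zero $c_j$.
We have $r \geq 1$ by Proposition \ref{prop:prod}(1).
Also $r \leq C(X) < p/2$, and each non-zero $c_j$ is prime to $p$.

The coefficient of $T^k$ in $f(T) = \sum_j c_j (1+T)^j$ is $\sum_j c_j \binom{j}{k}$.
If it were divisible by $p$ for all $k < r$, then so would be $\sum_j c_j j^k$ for all $k < r$.
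This is impossible by Vandermonde's determinant.
Thus $f \bmod p$ vanishes at $T = 0$ to some order $\lambda < r \leq (p-1)/2$.
Since $\ord_p(\chi(\gamma) - 1) = 1/(p-1)$, the valuation of $\det \chi(\cL) = f(\chi(\gamma) - 1)$ is $\lambda/(p-1) \leq 1/2$.
\end{proof}

\begin{rem}\label{rem:bouquet}
If $X$ has one vertex and $k$ loops, then $r \leq 2k+1$ and $|c_j| \leq 2k$.
So the lemma, and with it Theorem \ref{thm:A}(1), holds for all $p > 4k$.
\end{rem}

\begin{lem}\label{lem:ram}
Suppose $p > C(X)$.
Let $Y/X$ be a connected $\Gamma$-covering with normal inertia groups, where $\Gamma$ is a finite $p$-group.
Let $I$ be the subgroup generated by the $I_v$.
Then $I \bs Y$ is an unramified $\Gamma/I$-covering of $X$, and
\[
\ord_p(\kappa(Y)) = \ord_p(\kappa(I \bs Y)) + \sum_v [\Gamma : I_v] \ord_p(\# I_v) - \ord_p(\# I).
\]
\end{lem}

\begin{proof}
The first claim is clear.
Let $U \subsetneq V_X$.
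Since $X$ is connected, the principal minor of its Laplacian indexed by $U$ is a positive integer.
It is at most $C(X)$, so it is prime to $p$.
Hence $\cL_U$ is invertible over the local ring $\Z_p[\Gamma]$.
Now $U(\rho) = V_X$ if and only if $\rho$ factors through $\Gamma/I$.
It remains to compare Proposition \ref{prop:prod}(2) for $Y$ and for $I \bs Y$.
\end{proof}

\section{Determinants over powerful groups}\label{sec:det}

We state the algebraic theorem in \S \ref{ss:state}.
After constructing the norms in \S \ref{ss:norm}, we prove it in \S \ref{ss:pfdet}.
In \S \ref{ss:sum}, we sum over the representations.

\subsection{Statement}\label{ss:state}

We use the following facts \cite[Theorem 2.7]{DDMS}.
If $\Gamma$ is a finite powerful $p$-group, then $\Gamma_{k+1} = (\Gamma_k)_1$ and $[\Gamma_k, \Gamma] \subset \Gamma_{k+1}$.
Moreover, $\gamma \mapsto \gamma^{p^j}$ induces a surjective homomorphism
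\begin{equation}\label{eq:power}
\Gamma_k/\Gamma_{k+1} \to \Gamma_{k+j}/\Gamma_{k+j+1}.
\end{equation}
For a uniform group these maps are bijective, as both sides have order $p^d$.

\begin{defn}
An irreducible representation $\rho$ of a finite $p$-group $\Gamma$ has \emph{level} $N$ if $\rho(\Gamma)$ has exponent $p^N$.
Equivalently, $N$ is minimal with $\Gamma_N \subset \ker \rho$.
\end{defn}

\begin{thm}\label{thm:det}
Let $m \geq 1$, and let $\Gamma$ be a finite $p$-group with $[\Gamma, \Gamma] \subset \Gamma_m$.
Let $\rho$ be an irreducible representation of level $N \geq m$, and $\zeta$ a primitive $p^m$-th root of unity.
\begin{itemize}
\item[(1)]
For each $\gamma \in \Gamma$, the operator $\rho(\gamma)^{p^{N-m}}$ is a scalar $\chi_\rho(\gamma)$.
The function $\chi_\rho$ is a character of $\Gamma$ of order $p^m$.
\item[(2)]
Let $A \in M_\ell(\Z_p[\Gamma])$.
Suppose that the cokernel of $\chi_\rho(A)$ on $\Z_p[\zeta]^\ell$ is annihilated by $(\zeta - 1)^{(p^m - 1)/2}$.
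Then
\[
\ord_p(\det \rho(A)) = \frac{\dim \rho}{p^{N-m}} \ord_p(\det \chi_\rho(A)).
\]
\item[(3)]
Let $A$ be as in (2), and let $\sigma$ be a representation of a finite $p$-group $G$.
Let $\wtil{A} \in M_\ell(\Z_p[\Gamma \times G])$ be a lift of $A$.
If $N$ exceeds a bound depending only on $\sigma$ and $m$, then
\[
\ord_p \bigl( \det (\rho \otimes \sigma)(\wtil{A}) \bigr) = \dim \sigma \cdot \ord_p(\det \rho(A)).
\]
\end{itemize}
\end{thm}

The hypothesis in (2) holds if $\ord_p(\det \chi_\rho(A)) \leq 1/2$.
Indeed, the cokernel then has length at most $\varphi(p^m)/2 \leq (p^m - 1)/2$.

\begin{lem}\label{lem:comm}
If $\Gamma$ is a finite $p$-group with $[\Gamma, \Gamma] \subset \Gamma_m$, then $[\Gamma_k, \Gamma] \subset \Gamma_{k+m}$ for all $k \geq 0$.
\end{lem}

\begin{proof}
Suppose that the claim holds for $k$, and let $x \in \Gamma_k$ and $y \in \Gamma$.
Modulo $\Gamma_{k+m+1}$, the element $[x, y] \in \Gamma_{k+m}$ is central and has trivial $p$-th power.
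Hence $[x^p, y] \equiv [x, y]^p \equiv 1$.
The elements $x^p$ generate $\Gamma_{k+1}$, so the claim holds for $k+1$.
\end{proof}

\subsection{Adapted norms}\label{ss:norm}

Write $|\cdot|$ for the absolute value of $\C_p$.
Norms on a finite-dimensional $\C_p$-vector space $V$ are real-valued and ultrametric, and endomorphisms carry the operator norm.
Let $B$ be a finite family of endomorphisms of $V$.
We use its joint spectral radius, introduced by Rota--Strang \cite{RS60}:
\[
r(B) = \lim_{L \to \infty} M_L^{1/L} = \inf_{L \geq 1} M_L^{1/L},
\qquad
M_L = \max_{b_1, \dots, b_L \in B} \| b_1 \cdots b_L \|.
\]
The limit equals the infimum because $M_{L+L'} \leq M_L M_{L'}$.
It does not depend on the norm, since all norms on $V$ are equivalent.

\begin{lem}\label{lem:jsr}
\begin{itemize}
\item[(1)]
For every $\tau > r(B)$, there is a norm on $V$ with $\| b \| \leq \tau$ for all $b \in B$.
\item[(2)]
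If all $1 + b$ with $b \in B$ lie in a finite $p$-subgroup $P$ of $\GL(V)$, then $r(B) < 1$.
\end{itemize}
\end{lem}

\begin{proof}
(1)
Take $\| x \|' = \sup \tau^{-L} \| b_1 \cdots b_L x \|$, where $L \geq 0$ and $b_i \in B$ vary.
The supremum is finite because $\tau > r(B)$.

(2)
Some power of the augmentation ideal of $\Z_p[P]$, say the $L$-th, lies in $p \Z_p[P]$.
For a $P$-invariant norm we get $M_L \leq |p|$.
\end{proof}

Now let $\Gamma$, $\rho$, $m$, $N$, $\zeta$ be as in Theorem \ref{thm:det}.
Choose a primitive $p^N$-th root of unity $q$ with $q^{p^{N-m}} = \zeta$.
By Lemma \ref{lem:comm} and Schur's lemma, $\rho(\gamma)^{p^{N-m}}$ is a scalar, and its $p^m$-th power is $1$.
We may therefore define integers $\xi(\gamma)$ by
\[
\rho(\gamma)^{p^{N-m}} = \zeta^{\xi(\gamma)},
\qquad 0 \leq \xi(\gamma) < p^m.
\]
Put
\[
y_\gamma = q^{-\xi(\gamma)} \rho(\gamma),
\qquad
b_\gamma = y_\gamma - 1,
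\qquad
B_\rho = (b_\gamma)_{\gamma \in \Gamma}.
\]
The following estimate is the key point of this paper.

\begin{prop}\label{prop:key}
We have $r(B_\rho) \leq |q - 1|^{p^m/2}$.
\end{prop}

\begin{proof}
Put $n = p^{N-m}$, so that $y_\gamma^n = 1$.
If $N = m$, then all $b_\gamma$ vanish.
Suppose $N > m$, and put
\[
\theta = |q^{p^m} - 1| = |q - 1|^{p^m}.
\]
Then $|p| \leq \theta < 1$, and $|\eta - 1| \leq \theta$ for every $n$-th root of unity $\eta$.
All $y_\gamma$ lie in the $p$-group $\langle q \rangle \rho(\Gamma)$, so $r = r(B_\rho)$ satisfies $r < 1$.

Assume that $r^2 > \theta$.
For $r \leq \tau < 1$, put
\[
\epsilon(\tau) = \max(\tau, \theta/\tau^2) < 1.
\]
Fix $\tau$ with $r < \tau < 1$, and choose a norm such that $\| b_\gamma \| \leq \tau$ for all $\gamma$.
In particular $\| y_\gamma \| \leq 1$.
We claim that
\begin{equation}\label{eq:two}
\| b_\gamma b_{\gamma'} - b_{\gamma'} b_\gamma \| \leq \epsilon(\tau) \tau^2,
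\qquad
\| b_\gamma^n \| \leq \epsilon(\tau) \tau^n.
\end{equation}

For the first inequality, let $x \in \Gamma$.
We have $\rho(x^{p^m}) = q^{p^m \xi(x)} (1 + b_x)^{p^m}$.
The binomial theorem and $p^m \geq 3$ give
\[
\| \rho(x^{p^m}) - 1 \| \leq \max(\theta, |p| \tau, \tau^{p^m}) \leq \max(\theta, \tau^3) = \epsilon(\tau) \tau^2.
\]
The set of operators $u$ with $\| u - 1 \| \leq \epsilon(\tau) \tau^2$ is closed under products.
So it contains $\rho(\Gamma_m)$, and hence the images of all commutators.
The inequality now follows from
\[
b_\gamma b_{\gamma'} - b_{\gamma'} b_\gamma = y_{\gamma'} y_\gamma \bigl( \rho(\gamma^{-1} \gamma'^{-1} \gamma \gamma') - 1 \bigr).
\]

For the second inequality, expand $\prod_{\eta^n = 1} (b_\gamma - (\eta - 1)) = y_\gamma^n - 1 = 0$.
We obtain $b_\gamma^n = \sum_{j=1}^n c_j b_\gamma^{n-j}$ with $|c_j| \leq \theta^j$.
Since $\theta < \tau$, we get $\| b_\gamma^n \| \leq \theta \tau^{n-1} \leq \epsilon(\tau) \tau^n$.
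This proves \eqref{eq:two}.

Put $L = n \cdot \#\Gamma$, and consider a product $b_{\gamma_1} \cdots b_{\gamma_L}$.
Some index $\gamma$ occurs in it at least $n$ times.
By \eqref{eq:two}, exchanging two adjacent factors changes the product by an operator of norm at most $\epsilon(\tau) \tau^L$.
After finitely many exchanges, the product contains $b_\gamma^n$ and so has norm at most $\epsilon(\tau) \tau^L$.
By the ultrametric inequality, the original product satisfies the same bound.
Therefore $r^L \leq \epsilon(\tau) \tau^L$.

Neither $r$ nor $L$ depends on $\tau$.
Letting $\tau$ tend to $r$, we find $r^L \leq \epsilon(r) r^L$.
This contradicts $r > 0$ and $\epsilon(r) < 1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}\label{ss:pfdet}

Put $a = (p^m - 1)/2$.
Since $p$ is odd, we have
\begin{equation}\label{eq:a}
p^{m-1} \leq a,
\qquad
a + 1 \leq \varphi(p^m).
\end{equation}
By Proposition \ref{prop:key} and Lemma \ref{lem:jsr}(1), there are a number $\tau < |q-1|^a$ and a norm on the space $V$ of $\rho$ such that
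\begin{equation}\label{eq:close}
\| \rho(\gamma) - q^{\xi(\gamma)} \| \leq \tau,
\quad \gamma \in \Gamma.
\end{equation}

(1)
Let $j = \xi(\gamma \gamma') - \xi(\gamma) - \xi(\gamma')$.
Then \eqref{eq:close} implies $|q^j - 1| \leq \tau$.
If $p^m \nmid j$, we would have $|q^j - 1| \geq |q-1|^{p^{m-1}} > \tau$ by \eqref{eq:a}.
Hence $p^m \mid j$, and $\chi_\rho = \zeta^\xi$ is a character.
It has order $p^m$ because some $\rho(\gamma)$ has order $p^N$.

(2)
Let $F(T) \in M_\ell(\Z_p[T])$ be the image of $A$ under the $\Z_p$-linear map $\gamma \mapsto (1+T)^{\xi(\gamma)}$.
Then $F(\zeta - 1) = \chi_\rho(A)$.
By hypothesis, the elementary divisors of this matrix are $(\zeta - 1)^{a_1}, \dots, (\zeta - 1)^{a_\ell}$ with $a_i \leq a$.
By \eqref{eq:a}, evaluation at $\zeta - 1$ and at $q - 1$ gives isomorphisms
\[
\Z_p[\zeta]/(\zeta - 1)^{a+1} \simeq \F_p[T]/(T^{a+1}) \simeq \Z_p[q]/(q-1)^{a+1}.
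\]
They identify the reductions of $F(\zeta - 1)$ and $F(q-1)$.
Hence the elementary divisors of $F(q-1)$ over $\Z_p[q]$ are $(q-1)^{a_1}, \dots, (q-1)^{a_\ell}$.
In particular, the entries of $F(q-1)^{-1}$ have absolute value at most $|q-1|^{-a}$.

Equip $V^\ell$ with the maximum norm.
By \eqref{eq:close}, we have $\| \rho(A) - F(q-1) \otimes 1_V \| \leq \tau$.
Therefore
\[
\rho(A) = (F(q-1) \otimes 1_V)(1 + E),
\qquad
\| E \| \leq \tau |q-1|^{-a} < 1.
\]
The eigenvalues of $E$ have absolute value less than $1$, so $\det(1+E)$ is a unit.
We obtain
\[
\ord_p(\det \rho(A)) = \dim \rho \cdot \frac{a_1 + \dots + a_\ell}{\varphi(p^N)} = \frac{\dim \rho}{p^{N-m}} \ord_p(\det \chi_\rho(A)).
\]

(3)
Let $W$ be the space of $\sigma$, and put $B' = (\sigma(g) - 1)_{g \in G}$.
We have $r(B') < 1$, while $|q - 1| \to 1$ as $N \to \infty$.
So $r(B') < |q-1|^a$ once $N$ exceeds a bound depending only on $\sigma$ and $m$.
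The families $B_\rho \otimes 1$ and $1 \otimes B'$ on $V \otimes W$ commute with each other.
Hence their union has joint spectral radius at most $\max(r(B_\rho), r(B')) < |q-1|^a$.
By Lemma \ref{lem:jsr}(1), there are $\tau < |q-1|^a$ and a norm on $V \otimes W$ such that
\[
\| \rho(\gamma) \otimes \sigma(g) - q^{\xi(\gamma)} \| \leq \tau,
\quad (\gamma, g) \in \Gamma \times G.
\]
Thus $(\rho \otimes \sigma)(\wtil{A})$ is within $\tau$ of $F(q-1) \otimes 1_{V \otimes W}$, and we conclude as in (2).
\qed

\subsection{Summation over representations}\label{ss:sum}

\begin{cor}\label{cor:unif}
Let $\Gamma$ be uniform of dimension $d$ with $\Gamma/\Gamma_m$ abelian.
Let $n \geq m$ and $A \in M_\ell(\Z_p[\Gamma/\Gamma_n])$.
Suppose that $\ord_p(\det \chi(A)) \leq 1/2$ for every character $\chi$ of order $p^m$.
Then
\[
\sum_{\rho \text{ of level } n} \dim \rho \cdot \ord_p(\det \rho(A))
= p^{(d-1)(n-m)} \sum_{\chi \text{ of order } p^m} \ord_p(\det \chi(A)).
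\]
\end{cor}

\begin{proof}
The subgroup $Z = \Gamma_{n-m}/\Gamma_n$ has order $p^{dm}$, and it is central by Lemma \ref{lem:comm}.
An irreducible representation $\rho$ has level $n$ if and only if the character $\psi$ by which $Z$ acts is non-trivial on $\Gamma_{n-1}/\Gamma_n$.
There are $p^{dm} - p^{d(m-1)}$ such characters $\psi$.
For each of them, the sum of $(\dim \rho)^2$ over the corresponding $\rho$ is $[\Gamma : \Gamma_{n-m}] = p^{d(n-m)}$.

We have $\chi_\rho(\gamma) = \psi(\gamma^{p^{n-m}})$, so $\psi$ and $\chi_\rho$ determine each other.
The number of characters of $\Gamma$ of order $p^m$ is also $p^{dm} - p^{d(m-1)}$.
Hence each of them arises from exactly one $\psi$.
Now apply Theorem \ref{thm:det}(2).
\end{proof}

For a closed subgroup $H$ of a finitely generated powerful pro-$p$ group $\Gamma$ and for $N \geq 1$, put
\[
H^{(N)} = \{ \gamma \in \Gamma \mid \gamma^{p^{N-1}} \in H \Gamma_N \}.
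\]
By \eqref{eq:power}, this is a subgroup containing $\Gamma_1$, so $\Gamma/H^{(N)}$ is elementary abelian.

\begin{cor}\label{cor:sub}
Let $\Gamma$ be a finite powerful $p$-group and $A \in M_\ell(\Z_p[\Gamma])$.
Suppose that $\ord_p(\det \chi(A)) \leq 1/2$ for every character $\chi$ of order $p$.
For a subgroup $H$, put $D(H) = \sum_{\rho \neq 1} \dim(\rho^H) \ord_p(\det \rho(A))$.
Then
\[
D(H) = \sum_{N \geq 1} \frac{[\Gamma : H \Gamma_{N-1}]}{p^{N-1}}\, D(H^{(N)}).
\]
\end{cor}

\begin{proof}
Fix $N \geq 1$.
Put $Z = \Gamma_{N-1}/\Gamma_N$, and let $\pi: \Gamma \to Z$ be the surjective homomorphism $\gamma \mapsto \gamma^{p^{N-1}}$.
The irreducible representations of level $N$ are those of $\Gamma/\Gamma_N$ on which the central subgroup $Z$ acts by a character $\psi \neq 1$.
For these we have $\chi_\rho = \psi \circ \pi$.

Fix $\psi$.
The sum of $\dim(\rho^H) \dim \rho$ over the corresponding $\rho$ is the dimension of the $\psi$-eigenspace of $Z$ in the space of functions on $H\Gamma_N \bs \Gamma$.
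The group $Z$ has $[\Gamma : H\Gamma_{N-1}]$ orbits on this set.
Since $Z$ is central, all stabilizers equal $Z \cap (H\Gamma_N/\Gamma_N)$, whose preimage under $\pi$ is $H^{(N)}$.
So the dimension is $[\Gamma : H\Gamma_{N-1}]$ if $\psi \circ \pi$ is trivial on $H^{(N)}$, and $0$ otherwise.

Each non-trivial character of $\Gamma/H^{(N)}$ equals $\psi \circ \pi$ for a unique $\psi$.
By Theorem \ref{thm:det}(2) with $m = 1$, the representations of level $N$ therefore contribute the $N$-th term of the asserted sum.
\end{proof}

\section{Iwasawa's formula and Kida's formula}\label{sec:main}

We treat graphs in \S\S \ref{ss:Iw}--\ref{ss:Kida} and CM-fields in \S \ref{ss:CM}.

\subsection{Iwasawa's formula}\label{ss:Iw}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\chi$ be a character of $\Gamma$ of order $p^m$, and $Y/X$ the cyclic covering that it cuts out.
The faithful characters of its Galois group are conjugate over $\mathbb{Q}_p$.
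So Proposition \ref{prop:prod}(1) gives
\[
\delta(Y) - \delta(Y') = \varphi(p^m) \ord_p(\det \chi(\cL)).
\]
The hypothesis thus says that $\ord_p(\det \chi(\cL)) \leq 1/2$ for all such $\chi$.
The same proposition gives
\begin{equation}\label{eq:diff}
\delta(X_n) - \delta(X_{n-1}) = \sum_{\rho \text{ of level } n} \dim \rho \cdot \ord_p(\det \rho(\cL)).
\end{equation}
Now apply Corollary \ref{cor:unif} to $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
By Lemma \ref{lem:first}, Theorem \ref{thm:C} applies with $m = 1$.
Since $\delta(X_0) = 0$, we get $\delta(X_n) = \delta(X_1) S_n$.
This is the assertion, as $[X_n : X] = p^{dn}$ and $c = \delta(X_1)$.
\end{proof}

More generally, the elementary abelian subcoverings determine all the others.

\begin{thm}\label{thm:finite}
Suppose $p > 2C(X)$.
Let $Y/X$ be a connected unramified covering whose Galois group $\Gamma$ is a finite powerful $p$-group.
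Then for every subgroup $H \subset \Gamma$, we have
\[
\delta(H \bs Y) = \sum_{N \geq 1} \frac{[\Gamma : H\Gamma_{N-1}]}{p^{N-1}}\, \delta(H^{(N)} \bs Y).
\]
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:prod}(1), Lemma \ref{lem:first}, and Corollary \ref{cor:sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Let $I$ be the product of the closed normal subgroups $I_v$.
We apply Lemma \ref{lem:ram} to $X_n$.
We then apply Theorem \ref{thm:finite}, with the trivial subgroup, to $I \bs X_n$, whose Galois group $\Gamma/I\Gamma_n$ is powerful.
The result is
\begin{equation}\label{eq:ramified}
\begin{split}
\ord_p(\kappa(X_n)) = {} & \ord_p(\kappa(X)) - dn + \sum_v [\Gamma : I_v \Gamma_n] \ord_p([I_v \Gamma_n : \Gamma_n]) \\
& + \sum_{N=1}^n \frac{[\Gamma : I\Gamma_{N-1}]}{p^{N-1}}\, \delta(I^{(N)} \bs X_1).
\end{split}
\end{equation}

Let $J \subset \Gamma$ be any closed subgroup.
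If $\gamma \in J^{(N)}$, then $\gamma^{p^{N-1}} \equiv x \bmod \Gamma_N$ for some $x \in J \cap \Gamma_{N-1}$.
By \eqref{eq:power}, we get $\gamma^{p^N} \equiv x^p \bmod \Gamma_{N+1}$.
So the groups $J^{(N)}$ increase with $N$ and become stationary.
Write $[J^{(N)} : \Gamma_1] = p^{d_J}$ for $N \gg 0$, where $0 \leq d_J \leq d$.
The bijectivity of \eqref{eq:power} gives
\[
\frac{[J\Gamma_N : \Gamma_N]}{[J\Gamma_{N-1} : \Gamma_{N-1}]} = [J\Gamma_N \cap \Gamma_{N-1} : \Gamma_N] = [J^{(N)} : \Gamma_1].
\]
Hence $[J\Gamma_n : \Gamma_n] = p^{d_J n + k_J}$ for $n \gg 0$, with an integer $k_J$.

It follows that the $v$-th term of the first sum in \eqref{eq:ramified} is eventually $p^{(d - d_J)n - k_J}(d_J n + k_J)$, with $J = I_v$.
The $N$-th term of the second sum is eventually a rational constant times $p^{(d - 1 - d_I)N}$.
This constant is $0$ if $d_I = d$, because then $I^{(N)} = \Gamma$ for $N \gg 0$.
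Both sums therefore have the required form.
\end{proof}

\subsection{Kida's formula}\label{ss:Kida}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma \ref{lem:ram} gives
\[
\ord_p(\kappa(\wtil{X}_n)) = \ord_p(\kappa(I \bs \wtil{X}_n)) + \wtil{\mu}\, p^{dn} - \ord_p(\# I).
\]
After replacing $G$ by $G/I$, we may thus assume that $\wtil{X}_n/X$ is unramified.
Its matrix $\wtil{\cL}$ over $\Z[\Gamma/\Gamma_n \times G]$ lifts a matrix $\cL$ of $X_n/X$.
The irreducible representations of $\Gamma/\Gamma_n \times G$ that are non-trivial on $\Gamma_{n-1}$ are the $\rho \otimes \sigma$, where $\rho$ has level $n$ and $\sigma$ is an irreducible representation of $G$.
By Proposition \ref{prop:prod}(1),
\[
\delta(\wtil{X}_n) - \delta(\wtil{X}_{n-1}) = \sum_{\rho \text{ of level } n} \sum_\sigma \dim \rho \dim \sigma \cdot \ord_p \bigl( \det (\rho \otimes \sigma)(\wtil{\cL}) \bigr).
\]
For $n \gg 0$, Lemma \ref{lem:first} allows us to apply Theorem \ref{thm:det}(3) with $m = 1$ to every term.
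Using $\sum_\sigma (\dim \sigma)^2 = \# G$ and \eqref{eq:diff}, we obtain
\[
\delta(\wtil{X}_n) - \delta(\wtil{X}_{n-1}) = \# G \cdot \bigl( \delta(X_n) - \delta(X_{n-1}) \bigr) = \# G \cdot c\, (S_n - S_{n-1}).
\]
So $\delta(\wtil{X}_n) - \# G \cdot c\, S_n$ is eventually constant, which proves the theorem.
\end{proof}

\subsection{Relative class numbers}\label{ss:CM}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix $n \geq 1$, and put $F = K_n$ and $\Delta = \Gamma/\Gamma_n$.
The Galois group of $F/K^+$ is $\Delta \times \langle j \rangle$, where $j$ is the complex conjugation.
For a module $M$ over this group, let $M^-$ be the $(-1)$-eigenspace of $j$ on $M \otimes \Z_{(p)}$.
This functor is exact and commutes with the Tate cohomology of any subgroup $H \subset \Delta$.

We first recall why $\Cl(F)^-$ is cohomologically trivial.
Let $U_F$ be the group of unit ideles and $C_F$ the idele class group.
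Since $F/K$ is a $p$-extension, $F$ contains no primitive $p$-th root of unity.
So the minus part of the unit group vanishes, and we have an exact sequence
\begin{equation}\label{eq:idele}
0 \to U_F^- \to C_F^- \to \Cl(F)^- \to 0.
\end{equation}
By class field theory \cite[Chapters III, VII and VIII]{NSW08}, cup products with the fundamental classes give
\[
\hat{H}^{i}(H, C_F) \simeq \hat{H}^{i-2}(H, \Z),
\qquad
\hat{H}^{i}(H_w, F_w^\times) \simeq \hat{H}^{i-2}(H_w, \Z),
\]
where $H_w$ is the decomposition group of a finite prime $w$ of $F$.
The element $j$ centralizes $H$ and preserves the fundamental classes.
Hence it acts trivially on the first group, and also on the second if it fixes $w$.
In particular, $C_F^-$ is cohomologically trivial.

Only the primes $w$ ramified in $F/K$ contribute to the cohomology of $U_F$.
Such a prime does not split in $K/K^+$ by assumption, so it is fixed by $j$ because $\#\Delta$ is odd.
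The sequence $0 \to \mathcal{O}_w^\times \to F_w^\times \to \Z \to 0$ shows that $\hat{H}^i(H_w, \mathcal{O}_w^\times)^- = 0$.
By Shapiro's lemma, $U_F^-$ is cohomologically trivial, and hence so is $\Cl(F)^-$.
Taking $H$-invariants in \eqref{eq:idele}, we also get $(\Cl(F)^-)^H \simeq \Cl(F^H)^-$.

A finite cohomologically trivial module over the local ring $\Z_p[\Delta]$ has a free resolution of length one.
So there is an exact sequence
\[
0 \to \Z_p[\Delta]^\ell \overset{A}{\to} \Z_p[\Delta]^\ell \to \Cl(F)^- \to 0.
\]
It stays exact after taking $H$-invariants.
Computing the determinant of $A$ on the $H$-invariants, we obtain
\[
e(F^H) - e(K) = \sum_{\rho \neq 1} \dim(\rho^H) \ord_p(\det \rho(A)).
\]
For $H = \ker \chi$ with $\chi$ of order $p$, the right side equals $(p-1) \ord_p(\det \chi(A))$.
By assumption, $\ord_p(\det \chi(A)) \leq 1/2$.
Corollary \ref{cor:unif} with $m = 1$ now gives
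\[
e(K_n) - e(K_{n-1}) = p^{(d-1)(n-1)} \bigl( e(K_1) - e(K) \bigr).
\]
Summing over $n$ completes the proof.
\end{proof}

\section{Examples}\label{sec:eg}

\subsection{Cayley graphs of congruence subgroups}

Let $p \geq 11$, and let $\Gamma$ be the kernel of $\SL_2(\Z_p) \to \SL_2(\F_p)$.
Choose any three topological generators of $\Gamma$ as the voltages on the graph $X$ with one vertex and three loops.
Then $X_n$ is a $6$-regular Cayley graph of the kernel of $\SL_2(\Z/p^{n+1}\Z) \to \SL_2(\F_p)$.

A character of order $p$ sends the generators to $\zeta^{x_1}, \zeta^{x_2}, \zeta^{x_3}$ with $0 \neq x \in \F_p^3$.
Put $P_k = x_1^{2k} + x_2^{2k} + x_3^{2k}$.
Substituting $1 + T = \exp(h)$ in $\F_p[h]/(h^p)$, we have
\[
\sum_{i=1}^3 \bigl( 2 - (1+T)^{x_i} - (1+T)^{-x_i} \bigr) = -2 \sum_{k=1}^{(p-1)/2} \frac{P_k}{(2k)!} h^{2k}.
\]
Let $\lambda_x$ be the order of vanishing of this series.
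The projective plane over $\F_p$ has $p^2 + p + 1$ points, and $\lambda_x = 2$ except at the $p + 1$ points of the conic $P_1 = 0$.
On the conic, $\lambda_x = 4$ unless $P_2 = 0$ as well.
In that case the $x_i^2$ are the three cube roots of a non-zero element, and $\lambda_x = 6$.
This happens at eight points if $p \equiv 1 \pmod 3$, and at no point otherwise.

In all cases $\lambda_x \leq (p-1)/2$.
So Theorem \ref{thm:C} applies with $m = 1$, and $\delta(X_1)$ is the sum of the $\lambda_x$ over the projective plane.
For every $n \geq 0$, we obtain
\[
\ord_p(\kappa(X_n)) = c \cdot \frac{p^{2n} - 1}{p^2 - 1} - 3n,
\qquad
c = \begin{cases}
2p^2 + 4p + 20 & \text{if } p \equiv 1 \pmod 3, \\
2p^2 + 4p + 4 & \text{if } p \equiv 2 \pmod 3.
\end{cases}
\]

\subsection{Small primes}

Let $p$ be any odd prime and $\fg$ a Lie algebra that is free of finite rank over $\Z_p$.
Take a voltage assignment $\beta$ with values in the additive group $\fg$.
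Suppose that the resulting unramified abelian tower is connected and that all its $\Z_p$-subcoverings have $\mu = 0$.
The $\lambda$-invariants of these subcoverings are locally constant on the compact set of surjections $\fg \to \Z_p$, so they are bounded.
Hence the abelian tower satisfies the hypothesis of Theorem \ref{thm:C} for all large $m$.

Now let $\Gamma = \exp(p^m \fg)$ be the uniform group given by the Campbell--Hausdorff formula \cite[\S 9.4]{DDMS}, and put $\alpha = \exp(p^m \beta)$.
We have $\Gamma/\Gamma_m \simeq \fg/p^m\fg$, so the $\Gamma$-tower and the abelian tower have the same $m$-th layer.
For large $m$, Theorem \ref{thm:C} applies to both, and they have the same $\ord_p(\kappa(X_n))$ for every $n$.

\subsection{The hypothesis of Theorem \ref{thm:det}}

Let $\Gamma$ be the three-dimensional uniform group generated by $x$, $y$ and a central element $z$ with $xy = z^p yx$.
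Let $N \geq 2$ and $n = p^{N-1}$, and let $q$ be a primitive $p^N$-th root of unity.
Define $\rho$ on a basis $(v_i)_{i \in \Z/n\Z}$ by
\[
x v_i = q^{pi} v_i, \qquad y v_i = v_{i+1}, \qquad z v_i = q v_i.
\]
This representation is irreducible of level $N$.
With $m = 1$, we have $\chi_\rho(x) = \chi_\rho(y) = 1$.

For $A = x + py - 1$, we have $\chi_\rho(A) = p$ and $\det \rho(A) = p^n$.
So the valuation of $\det \rho(A)$ is $n$, whereas the formula in Theorem \ref{thm:det}(2) would give $1$.
Some hypothesis is therefore necessary.

In fact, the exponent $(p-1)/2$ is optimal.
Put $u = (z-1)^{(p+1)/2}$ and
\[
A = \begin{pmatrix} u & 0 & x - 1 \\ 0 & u & y - 1 \\ y - 1 & 1 - x & u \end{pmatrix}.
\]
Then $\chi_\rho(A)$ is the scalar matrix $(\chi_\rho(z) - 1)^{(p+1)/2}$.
Taking a Schur complement, we find $\det \rho(A) = \det \rho(u) \cdot \det \rho(u^2 + (z^p - 1) yx)$.
Its valuation is $(3p+1)/(2(p-1))$, whereas the formula would give $(3p+3)/(2(p-1))$.

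\begin{thebibliography}{99}

\bibitem{CM81}
A.~A. Cuoco and P.~Monsky.
\newblock Class numbers in $\Z_p^d$-extensions.
\newblock {\em Math. Ann.}, 255:235--258, 1981.

\bibitem{DDMS}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal.
\newblock {\em Analytic pro-$p$ groups}.
\newblock Cambridge University Press, second edition, 1999.

\bibitem{DV23}
S.~DuBose and D.~Valli\`eres.
\newblock On $\Z_\ell^d$-towers of graphs.
\newblock {\em Algebr. Comb.}, 6, 2023.

\bibitem{Fuk94}
T.~Fukuda.
\newblock Remarks on $\Z_p$-extensions of number fields.
\newblock {\em Proc. Japan Acad. Ser. A}, 70:264--266, 1994.

\bibitem{GV}
R.~Gambheera and D.~Valli\`eres.
\newblock Iwasawa theory for branched $\Z_p$-towers of finite graphs.
\newblock arXiv:2404.05131, 2024.

\bibitem{Gon22}
S.~R. Gonet.
\newblock Iwasawa theory of Jacobians of graphs.
\newblock {\em Algebr. Comb.}, 5(5):827--848, 2022.

\bibitem{Iwa59}
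K.~Iwasawa.
\newblock On $\Gamma$-extensions of algebraic number fields.
\newblock {\em Bull. Amer. Math. Soc.}, 65:183--226, 1959.

\bibitem{Kat24}
T.~Kataoka.
\newblock Kida's formula for graphs with ramifications.
\newblock arXiv:2407.16934, 2024.

\bibitem{Kat26}
T.~Kataoka.
\newblock An Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs.
\newblock arXiv:2606.03579, 2026.

\bibitem{KM23}
S.~Kleine and K.~M\"uller.
\newblock On the non-commutative Iwasawa main conjecture for voltage covers of graphs.
\newblock arXiv:2307.15395, 2023.

\bibitem{KM24}
S.~Kleine and K.~M\"uller.
\newblock On the growth of the Jacobians in $\Z_p^l$-voltage covers of graphs.
\newblock {\em Algebr. Comb.}, 7, 2024.

\bibitem{KuM}
D.~Kundu and K.~M\"uller.
\newblock Iwasawa theory of graphs and their duals.
\newblock arXiv:2410.11704, 2024.

\bibitem{Lei17}
A.~Lei.
\newblock Estimating class numbers over metabelian extensions.
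\newblock arXiv:1703.10477, 2017.

\bibitem{LL19}
D.~Liang and M.~F. Lim.
\newblock On the Iwasawa asymptotic class number formula for $\Z_p^r \rtimes \Z_p$-extensions.
\newblock arXiv:1803.06095, 2018.

\bibitem{MV24}
K.~McGown and D.~Valli\`eres.
\newblock On abelian $\ell$-towers of multigraphs III.
\newblock {\em Ann. Math. Qu\'e.}, 48(1):1--19, 2024.

\bibitem{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer-Verlag, second edition, 2008.

\bibitem{Per11}
G.~Perbet.
\newblock Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques.
\newblock {\em Algebra Number Theory}, 5:819--848, 2011.

\bibitem{RV}
A.~Ray and D.~Valli\`eres.
\newblock An analogue of Kida's formula in graph theory.
\newblock arXiv:2209.04890, 2022.

\bibitem{RS60}
G.-C. Rota and G.~Strang.
\newblock A note on the joint spectral radius.
\newblock {\em Indag. Math.}, 22:379--381, 1960.

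\bibitem{Wal74}
C.~T.~C. Wall.
\newblock Norms of units in group rings.
\newblock {\em Proc. London Math. Soc. (3)}, 29:593--632, 1974.

\end{thebibliography}

\end{document}
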